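\documentclass[amsmath,amssymb,pra]{revtex4}
\begin{document}

\title{Sharp bounds and convexity for universal few-body states in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal energies of asymmetric three-body systems in two dimensions have
been described by numerical fits to supercircles. We derive laws that hold for
all masses and two-body energies. For any number of particles, the binding
energy is at least that of identical bosons whose two-body energy is the
geometric mean of the given ones. This bound is sharp. For three particles it
holds level by level, so that no choice of masses gives fewer bound states than
equal masses when the two-body energies are equal. The logarithm of the
three-body ground-state energy is jointly convex in the logarithms of the
two-body energies and in the mass angles. An explicit $3\times3$ matrix
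determines this energy within a fixed factor over the whole parameter space.
No ground-state contour is exactly a supercircle, and the radius depends
strongly on the masses.
\end{abstract}
\maketitle

\section{Introduction.}
Two dimensions are special for particles with short-range attraction. A weak
attraction always binds a pair, and when the pair is much larger than the range
of the force its binding energy is the only remaining trace of the potential.
No three-body parameter is needed. The energy of a cluster is therefore a
universal function of the masses and the two-body energies, both of which can
be varied in planar mixtures of cold atoms.

For identical bosons this function reduces to a sequence of numbers. Three
bosons have two bound states \cite{bruch}, at $\beta_0=16.5227$ and
$\beta_1=1.2704$ times the two-body energy \cite{hammer}. The corresponding
ground-state ratio $b_N$ for $N$ bosons is $b_3=\beta_0$ and $b_4=197.3$
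\cite{platter}. Larger clusters are treated in Refs.~\cite{hammer,bazak,frank}.

The general three-body system was surveyed numerically by Bellotti
{\it et al.} \cite{bellotti}. They found the fewest bound states for symmetric
systems. With all energies in units of $E_{ab}$, they fitted the contours of
fixed three-body energy $\epsilon_3$ by
\begin{equation}
\epsilon_{ac}^{\,t}+\epsilon_{bc}^{\,t}=R^{t}.
\label{super}
\end{equation}
For the ground state the radius $R\approx0.74\epsilon_3-2.5$ was nearly the same
for the mass sets considered. Later work retains this parametrization
\cite{bellotti14} and treats one light particle in the Born--Oppenheimer
approximation \cite{bellotti13}. We know of no proof of the minimal property of
equal masses, and of no error bound for Eq.~\eqref{super}. The classical mass
inequalities \cite{armour,nussinov} compare systems with the same potentials.
They do not settle the question, since at fixed two-body energies the potentials
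must change with the masses.

Here we prove that equal masses are the least bound, for every particle number.
The main tool is a new inequality for determinants. We then replace
Eq.~\eqref{super} by an exact convexity law and a closed formula with a uniform
error bound. The quoted values of $b_N$ and $\beta_n$ are numerical results from
the literature. Our inequalities are proved for the exact constants.

\section{Procedure and definitions.}
We consider $N$ distinguishable particles with inverse masses $\nu_i=1/m_i$ and
two-body binding energies $E_{ij}>0$, and we set $\hbar=1$. In the coordinate
$\boldsymbol\rho_{ij}=[2/(\nu_i+\nu_j)]^{1/2}(\mathbf x_i-\mathbf x_j)$ the
relative kinetic energy of a pair is $-\nabla_\rho^2$. Let
\begin{equation}
H_\varepsilon=-\sum_i\frac{\nu_i}{2}\nabla_i^2
-\sum_{i<j}\frac{g_{ij}}{\pi\varepsilon^2}\,e^{-\rho_{ij}^2/\varepsilon^2},
\qquad
\frac{4\pi}{g_{ij}}=\ln\frac{c_0}{\varepsilon^2E_{ij}} .
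\label{ham}
\end{equation}
The mass-independent number $c_0$ is chosen so that the pair binding energy
tends to $E_{ij}$ as $\varepsilon\to0$. For arbitrary masses, $H_\varepsilon$
converges in the norm resolvent sense to the zero-range Hamiltonian, and the
bottom of its spectrum converges as well (Theorem~1.1 of Ref.~\cite{gh} and the
remarks after it). We call the limit $-B$. The binding energy $B$ is homogeneous
of degree one in the $E_{ij}$. For equal masses and equal $E_{ij}=E$ the ground
state is symmetric, so $B=b_NE$.

\subsection{The three-body equations.}
For $N=3$ let $(i,j,k)$ be a permutation of $(1,2,3)$. The masses enter through
three acute angles,
\begin{equation}
\tan\theta_k=\sqrt{\frac{m_k(m_1+m_2+m_3)}{m_im_j}},\qquad
\theta_1+\theta_2+\theta_3=\pi .
\end{equation}
We write $s=\sin\theta$ and $c=\cos\theta$. As in Ref.~\cite{bellotti} we
consider states of zero angular momentum, which include the ground state. Let
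$u$ be the kinetic energy of the spectator divided by the three-body binding
energy. After angular integration, the momentum-space equations
\cite{bellotti14} state that the logarithm of this binding energy is an
eigenvalue of
\begin{equation}
(\mathcal Hf)_i=(\ln E_{jk}-L)f_i+K_{\theta_k}f_j+K_{\theta_j}f_k ,
\qquad f_i\in L^2(0,\infty).
\label{stm}
\end{equation}
Here $L$ is multiplication by $\ln(1+u)$, and $K_\theta$ has the kernel
\begin{equation}
K_\theta(u,v)=\big[(s^2+u+v)^2-4c^2uv\big]^{-1/2}.
\end{equation}
For identical bosons the operator is $2K_{\pi/3}-L$, with leading eigenvalues
$\ln\beta_0$ and $\ln\beta_1$. This linear form is due to Henderson and Rajeev
\cite{henderson}.

Since $K_\theta(u,v)\le1/[s(s^2+u+v)]$, the operator $K_\theta$ is bounded and
$(1+L)^{-1/2}K_\theta(1+L)^{-1/2}$ is Hilbert--Schmidt. The spectrum of
$\mathcal H$ is therefore discrete above $\ln E_{\max}$, where
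$E_{\max}=\max E_{ij}$. We denote its max-min values by
$\ln B_0\ge\ln B_1\ge\cdots$, so that $B_0=B$. The three-body bound states are
the levels with $B_n>E_{\max}$.

\subsection{The exchange kernel.}
All the $K_\theta$ can be diagonalized at once. Put $u=\sinh^2(r/2)$, where $r$
is the distance in the hyperbolic plane. In this variable, two points with
radial coordinates $u,v$ and relative angle $\varphi$ are separated by
\begin{equation*}
w=u+v+2uv-2\sqrt{uv(1+u)(1+v)}\,\cos\varphi .
\end{equation*}
The average of $1/(s^2+w)$ over $\varphi$ is exactly $K_\theta(u,v)$. Thus
$K_\theta$ is hyperbolic convolution with $1/(s^2+u)$. The Mehler--Fock
transform $f(u)\mapsto\hat f(\tau)$ \cite{helgason} turns it into multiplication
by
\begin{equation}
k_\theta(\tau)=\int_0^\infty\frac{P_{-1/2+i\tau}(1+2u)}{s^2+u}\,du
=\frac{\pi}{\cosh\pi\tau}\,
{}_2F_1\big(\tfrac12+i\tau,\tfrac12-i\tau;1;c^2\big),
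\label{symbol}
\end{equation}
where the last step is Mehler's formula \cite{dlmf}. A similar reduction to a
convolution is familiar in three dimensions \cite{figari}. The hypergeometric
series shows that $k_\theta>0$. Since $|P_{-1/2+i\tau}|\le P_{-1/2}$, we also
have $k_\theta(\tau)\le k_\theta(0)$. Hence
\begin{equation}
0\le K_\theta\le2\mathbf K(c),
\label{norm}
\end{equation}
where $\mathbf K(c)$ is the complete elliptic integral of modulus $c$.

For each $\tau$, the function $k_\theta(\tau)$ is {\it strictly convex} in
$\theta$. To see this, put $\phi=\pi/2-\theta$ and $F(\phi)=k_\theta(\tau)$.
Legendre's equation reads
\begin{equation*}
(F'\sin2\phi)'=(1+4\tau^2)F\sin2\phi .
\end{equation*}
Integration from $\phi=0$ shows that $F$ increases, and then that
$0\le F'\le\frac12(1+4\tau^2)F\tan\phi$. Because
$\cot2\phi\,\tan\phi\le\frac12$, we obtain
\begin{equation*}
F''=(1+4\tau^2)F-2F'\cot2\phi\ge\tfrac12(1+4\tau^2)F>0 .
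\end{equation*}

\section{Mass dependence for any particle number.}
Our main result is that, {\it for every $N\ge2$, all masses and all two-body
energies,}
\begin{equation}
B\ge b_N\bar E,\qquad
\bar E=\Big(\prod_{i<j}E_{ij}\Big)^{2/N(N-1)} .
\label{main}
\end{equation}
Identical bosons give equality, so the constant cannot be improved. We first
prove the determinant inequality and then apply it to the Hamiltonian.

\subsection{A determinant inequality.}
Let $e_1,\dots,e_n$ be pairs of distinct labels from $\{1,\dots,N\}$, with
repetitions allowed. Let $C_1,\dots,C_N$ be real positive semidefinite
$n\times n$ matrices whose sum is positive definite. Assume that
$(C_i)_{\alpha\beta}=0$ unless $i$ belongs to both $e_\alpha$ and $e_\beta$.
Define
\begin{equation}
\Delta(\nu)=\frac{\det\sum_i\nu_iC_i}{\prod_\alpha\nu_{e_\alpha}},
\qquad \nu_{\{i,j\}}=\nu_i+\nu_j .
\label{delta}
\end{equation}
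{\it For any positive numbers $\nu_1,\dots,\nu_N$,}
\begin{equation}
\langle\ln\Delta\rangle\le\ln\Delta(1,\dots,1),
\label{lemma}
\end{equation}
{\it where the brackets denote the average over the $N!$ ways of assigning these
numbers to the labels.}

To prove this, order the values as $\nu_1\le\dots\le\nu_N$. Let $S_k$ be the
random set of labels that receive the first $k$ values. The mean number of pairs
$e_\alpha$ joining any two given ranks is $q=2n/[N(N-1)]$.

Replace the first $k$ values by a common value $x$, with $0<x\le\nu_{k+1}$, or
any $x>0$ if $k=N$. Split the matrix in Eq.~\eqref{delta} into the contribution
$X$ of the labels in $S_k$ and the remainder $Y$. For $j\ge k$, let $X_j$ and
$Y_j$ be their restrictions to the rows and columns with $e_\alpha\subset S_j$.
We claim that
\begin{equation}
T_{kj}(x)\equiv\big\langle\mathrm{tr}\,X_j(X_j+Y_j)^{-1}\big\rangle
\ \ge\
T^0_{kj}(x)\equiv q\Big[\frac{k(k-1)}2+k\sum_{l=k+1}^j\frac{x}{x+\nu_l}\Big].
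\label{claim}
\end{equation}
This suffices, because
\begin{equation*}
x\frac{d}{dx}\langle\ln\Delta\rangle=T_{kN}(x)-T^0_{kN}(x)\ge0 .
\end{equation*}
We can then raise the smallest value to $\nu_2$, the two smallest together to
$\nu_3$, and so on, without decreasing $\langle\ln\Delta\rangle$. At the end all
values are equal, and $\Delta$ is homogeneous of degree zero.

We prove Eq.~\eqref{claim} by descending induction on $k$. For $j=k$ we have
$Y_k=0$, so the trace counts the pairs inside $S_k$ and equality holds. This
covers $k=N$. Now assume the claim for $k+1$ and let $j>k$. At
$x=y\equiv\nu_{k+1}$ the first $k+1$ values are equal, and $S_k$ is a uniformly
random $k$-element subset of $S_{k+1}$. Therefore
\begin{equation}
T_{kj}(y)=\frac{k}{k+1}T_{k+1,j}(y)\ge\frac{k}{k+1}T^0_{k+1,j}(y)=T^0_{kj}(y).
\label{aty}
\end{equation}

It remains to lower $x$ from $y$. Fix $j$, and let $1\ge a_1\ge a_2\ge\dots\ge0$
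be the eigenvalues of $X_j(X_j+Y_j)^{-1}$ at $x=y$. For $k\le l\le j$, let $n_l$
be the number of pairs that lie in $S_l$ and meet $S_k$. Its mean is
$\langle n_l\rangle=q[k(k-1)/2+k(l-k)]$. The support condition on the $C_i$
implies that $X_l$ has rank at most $n_l$. Moreover, $X_l$ and $X_l+Y_l$ are the
restrictions of $X_j$ and $X_j+Y_j$ to a subspace. The min-max principle then
gives
\begin{equation*}
a_1+\dots+a_{n_l}\ge\mathrm{tr}\,X_l(X_l+Y_l)^{-1}.
\end{equation*}
The numbers $p_l=y/(y+\nu_l)$ do not increase with $l$. Given $t\in[0,1]$,
choose $l$ as the last index in $k<l\le j$ with $p_l>t$, or $l=k$ if there is
none. Using Eq.~\eqref{aty} with $l$ in place of $j$, we find
\begin{equation}
\Big\langle\sum_r(a_r-t)_+\Big\rangle
\ge T^0_{kl}(y)-t\langle n_l\rangle
=q\Big[\frac{k(k-1)}2(1-t)+k\sum_{l'=k+1}^j(p_{l'}-t)_+\Big].
\label{icx}
\end{equation}
Lowering $x$ from $y$ changes each eigenvalue $a$ into
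$\Phi(a)=xa/[xa+y(1-a)]$. For $x\le y$ this function is increasing and convex,
and
\begin{equation*}
\Phi(a)=\Phi'(0)\,a+\int_0^1\Phi''(t)(a-t)_+\,dt .
\end{equation*}
The same positive combination of the inequalities \eqref{icx} yields
\begin{equation*}
T_{kj}(x)\ge q\Big[\frac{k(k-1)}2\Phi(1)+k\sum_{l=k+1}^j\Phi(p_l)\Big].
\end{equation*}
The right side equals $T^0_{kj}(x)$, since $\Phi(1)=1$ and
$\Phi(p_l)=x/(x+\nu_l)$. This proves Eq.~\eqref{lemma}.

\subsection{The binding energy.}
Let $-B_\varepsilon$ be the bottom of the spectrum of $H_\varepsilon$, and put
$Z(T)=(e^{-TH_\varepsilon}1)(0)$. As usual for a bounded potential,
\begin{equation}
B_\varepsilon=\lim_{T\to\infty}T^{-1}\ln Z(T).
\label{growth}
\end{equation}
Indeed, the kernel $e^{-H_\varepsilon}(0,\cdot)$ lies between two positive
multiples of the free heat kernel. It thus dominates a multiple of any smooth,
nonnegative, compactly supported trial function, and Jensen's inequality gives
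the lower bound. For the upper bound, Brownian paths that end outside a ball of
radius $T^2$ are negligible, and the Cauchy--Schwarz inequality applies inside
the ball.

We expand the Feynman--Kac formula for $Z$ in powers of the potential. A term of
order $n$ is specified by pairs $e_1,\dots,e_n$ and times $t_1<\dots<t_n$. For
$e_\alpha=\{i,j\}$ with $i<j$, put $\sigma_{i\alpha}=1$ and
$\sigma_{j\alpha}=-1$, and let $\sigma_{l\alpha}=0$ for all other $l$. One
Cartesian component of the Gaussian vectors
$\boldsymbol\rho_{e_\alpha}(t_\alpha)$ has the covariance matrix
\begin{equation*}
G_{\alpha\beta}=\frac{2\min(t_\alpha,t_\beta)}
{\sqrt{\nu_{e_\alpha}\nu_{e_\beta}}}\sum_i\nu_i\sigma_{i\alpha}\sigma_{i\beta}.
\end{equation*}
The mean of $\exp(-\sum_\alpha\rho_{e_\alpha}^2/\varepsilon^2)$ is
$1/\det(1+2G/\varepsilon^2)$. This determinant is $\Delta(\nu)$ with
\begin{equation}
(C_i)_{\alpha\beta}=\sigma_{i\alpha}\sigma_{i\beta}
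\big[\delta_{\alpha\beta}+4\varepsilon^{-2}\min(t_\alpha,t_\beta)\big].
\end{equation}
These matrices are independent of the masses and satisfy the assumptions of
Eq.~\eqref{lemma}. We obtain a series of positive terms,
\begin{equation}
Z(T)=\sum_{n\ge0}\ \sum_{e_1,\dots,e_n}\int_{0<t_1<\dots<t_n<T}
\frac{d^nt}{\Delta(\nu)}\prod_{\alpha=1}^n\frac{g_{e_\alpha}}{\pi\varepsilon^2}.
\label{series}
\end{equation}

Relabeling the particles, together with their masses and couplings, leaves $Z$
unchanged. We average Eq.~\eqref{series} over all relabelings and bound the
arithmetic mean of each integrand from below by its geometric mean. Each
coupling is then replaced by the geometric mean $\bar g$ of all the $g_{ij}$. By
Eq.~\eqref{lemma}, the geometric mean of $1/\Delta$ is at least
$1/\Delta(1,\dots,1)$. Equation~\eqref{growth} now gives
\begin{equation}
B_\varepsilon(\{\nu_i\},\{g_{ij}\})\ge B_\varepsilon(\text{equal masses},\bar g).
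\label{finite}
\end{equation}
Finally, $\bar g$ is at least the harmonic mean of the $g_{ij}$. By
Eq.~\eqref{ham}, that harmonic mean is precisely the coupling belonging to
$\bar E$. Since $B_\varepsilon$ increases with the coupling, the limit
$\varepsilon\to0$ proves Eq.~\eqref{main}.

In $d$ dimensions the only change is that $1/\Delta$ becomes $\Delta^{-d/2}$, so
Eq.~\eqref{finite} holds in every dimension. On a line the Gaussians tend to the
form-bounded potentials $-g_{ij}\delta(\rho_{ij})$, for which
$E_{ij}=g_{ij}^2/4$. McGuire's solution for identical bosons \cite{mcguire} then
gives the sharp bound $B\ge\frac16N(N^2-1)\bar E$ for arbitrary masses.

\subsection{Three-body levels.}
For three particles in the plane the comparison extends to the excited state,
\begin{equation}
B_0\ge\beta_0\bar E,\qquad B_1\ge\beta_1\bar E .
\label{levels}
\end{equation}
{\it The first bound is an equality only for equal masses and equal two-body
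energies.} To see this, restrict $\mathcal H$ to vectors with $f_1=f_2=f_3$.
Its quadratic form becomes that of
\begin{equation*}
\ln\bar E+\tfrac23\big(K_{\theta_1}+K_{\theta_2}+K_{\theta_3}\big)-L
\ \ge\ \ln\bar E+2K_{\pi/3}-L ,
\end{equation*}
where we used the convexity of $k_\theta$ and $\sum_k\theta_k=\pi$. The max-min
principle gives Eq.~\eqref{levels}. Strict convexity makes the bound on $B_0$
strict unless all angles, and hence all masses, are equal. In that case equality
requires the symmetric trial vector to solve Eq.~\eqref{stm}, which forces equal
$E_{ij}$.

An excited state therefore exists for {\it every} set of masses whenever
$E_{\max}<\beta_1\bar E$. In particular, at equal two-body energies no system
has fewer than the two states of identical bosons. For given masses, equal
two-body energies also maximize the number of states, because the terms
$\ln(E_{jk}/E_{\max})$ in $\mathcal H-\ln E_{\max}$ are nonpositive. This proves
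for all masses the two extremal properties of the phase diagram observed in
Ref.~\cite{bellotti}.

\section{Parametrization.}
The natural variables for the ground state are the logarithms of the energies
and the mass angles. {\it For $N=3$, the function $\ln B$ is jointly convex in}
\begin{equation}
(\ln E_{23},\ln E_{13},\ln E_{12},\theta_1,\theta_2,\theta_3).
\label{convex}
\end{equation}

For the proof, we first show that $e^{-tL}$ preserves the property
$\hat f\ge0$. By the Plancherel theorem, this property means that $f$, evaluated
at the separation $w$ of two points, is a positive semidefinite kernel on the
hyperbolic plane. For points $z,z'$ of the Poincar\'e disk,
\begin{equation*}
(1+w)^{-t}=\frac{(1-|z|^2)^t(1-|z'|^2)^t}{(1-z\bar z')^t(1-\bar zz')^t},
\qquad t>0 .
\end{equation*}
The binomial series shows that this kernel is positive semidefinite
\cite{faraut}. The pointwise product of two such kernels is again positive
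semidefinite, which proves the assertion.

Replacing $\hat f$ by $|\hat f|$ therefore cannot decrease
$\langle f,e^{-tL}f\rangle$. Letting $t\to0$, we see that it cannot increase
$\langle f,Lf\rangle$. This is the Beurling--Deny argument \cite{reed}. The
replacement preserves norms, and it cannot decrease the exchange terms because
$k_\theta>0$. Thus $\ln B$ is the supremum of $\langle f,\mathcal Hf\rangle$
over normalized vectors with all $\hat f_i\ge0$. For each such vector the form
is linear in the $\ln E_{ij}$ and convex in the angles. A supremum of convex
functions is convex, and the proof is complete.

It follows that every ground-state contour bounds a convex region in a log-log
plot. At fixed $\bar E$, the energy increases strictly along every ray that
leaves the symmetric point in the variables \eqref{convex}. Linear interpolation
between known values of $\ln B$ always gives an upper bound, and tangent planes
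give lower bounds. Any table of energies can thus be interpolated with an error
of known sign.

\subsection{A closed formula.}
Define
\begin{equation}
\kappa(\theta)=\frac{\pi^2/6-\mathrm{Li}_2(c^2)}{s^2},\qquad
M=\begin{pmatrix}
\ln E_{23}&\kappa(\theta_3)&\kappa(\theta_2)\\
\kappa(\theta_3)&\ln E_{13}&\kappa(\theta_1)\\
\kappa(\theta_2)&\kappa(\theta_1)&\ln E_{12}
\end{pmatrix},
\end{equation}
and let $\Lambda$ be the largest eigenvalue of $M$. {\it For all masses and
two-body energies,}
\begin{equation}
\Lambda-1\le\ln B\le\Lambda+0.86 .
\label{formula}
\end{equation}
The estimate $B\approx e^{\Lambda-0.07}$ is therefore always correct within a
factor $2.6$, although $B/E_{\max}$ is unbounded. It contains no fitted
parameter. For identical bosons the lower bound is $14.48$, compared with
$\beta_0=16.52$.

We start from the normalized function $h(u)=1/(1+u)$. Trial functions of this
type were used for bosons in Ref.~\cite{henderson}. Combining the two
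momentum-space denominators with a Feynman parameter gives
\begin{equation*}
(K_\theta h)(u)=\int_0^1\frac{dy}{(s^2+c^2y)[1+(1-y)u]}=\omega(u)h(u),
\qquad
\omega=\frac{\xi\ln\xi}{\xi-1},\quad \xi=\frac{1+u}{s^2}.
\end{equation*}
One more integration yields $\langle h,K_\theta h\rangle=\kappa(\theta)$ and
$\langle h,Lh\rangle=1$. The trial vectors with components proportional to $h$
prove the lower bound in Eq.~\eqref{formula}.

For the upper bound, the Schur test with the positive function $h$ gives
$K_\theta\le\omega$. We have $\omega=\ln\xi+\ln\xi/(\xi-1)$, and the last term
decreases with $\xi$. Hence
\begin{equation}
K_\theta\le L+\eta,\qquad \eta=-\frac{\ln s^2}{c^2}.
\label{schur}
\end{equation}
Let $A_i=\|f_i\|$ with $\sum_iA_i^2=1$, and let $\langle\cdot\rangle_i$ be the
expectation in the state $f_i/A_i$. Since $K_\theta\ge0$,
\begin{equation*}
2\langle f_i,K_\theta f_j\rangle\le
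A_iA_j\big(\langle K_\theta\rangle_i+\langle K_\theta\rangle_j\big).
\end{equation*}
We apply Eq.~\eqref{schur} to the component with the smaller
$\langle L\rangle$, and Eq.~\eqref{norm} to the other. With
$\kappa^+=\mathbf K(c)+\eta/2$ this gives
\begin{equation*}
2\langle f_i,K_\theta f_j\rangle\le2\kappa^+A_iA_j
+\tfrac12\big(A_i^2\langle L\rangle_i+A_j^2\langle L\rangle_j\big).
\end{equation*}
In the sum over the three exchange terms, the last contributions cancel $-L$
exactly. Since $2\sum_{i<j}A_iA_j\le2$, we get
$\ln B\le\Lambda+2\sup_\theta(\kappa^+-\kappa)$.

The coefficient of $c^{2n}$ in $\kappa^+-\kappa$ is
\begin{equation*}
d_n=\frac\pi2\,16^{-n}\binom{2n}{n}^2+\frac1{2(n+1)}-\sum_{j>n}\frac1{j^2}.
\end{equation*}
Directly, $d_0=(\pi+1)/2-\pi^2/6<0.43$ and $d_1=\pi/8+5/4-\pi^2/6<0$. The first
term of $d_n$ is at most $1/(2n+\frac12)$ by the Wallis inequality
\cite{kazarinoff}. The sum is at least $1/(n+1)+1/[2(n+1)^2]$ by the trapezoidal
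rule. These bounds give $d_n\le0$ whenever $(n+1)^2\le(n+2)(n+\frac14)$, that
is, for $n\ge2$. Thus $\kappa^+-\kappa<0.43$, which proves Eq.~\eqref{formula}.

\subsection{The radius and the exponent.}
We now compare with Eq.~\eqref{super}. Call the particles $a,b,c$, and set
$E_{ab}=1$, $E_{ac}=x$ and $E_{bc}=y$. Let $\lambda(x,y)=\ln B$. Let
$\lambda_*(x)$ be the top of the spectrum of the block of $\mathcal H$ that
omits the pair $bc$. This block depends on the masses only through $\theta_a$.

At $\theta_a=\pi/2$ the identity
\begin{equation*}
\int_0^\infty\frac{dv}{(v+\gamma)(1+u+v)}=\frac{\ln[(1+u)/\gamma]}{1+u-\gamma}
\end{equation*}
shows that $f_b=[u+1/(1+x)]^{-1}$ and $f_c=[u+x/(1+x)]^{-1}$ form an eigenvector
of the block with eigenvalue $\ln(1+x)$. The kernel $K_\theta(u,v)$ is strictly
larger for $\theta<\pi/2$. Using this vector as a trial state, and then
$f_b=f_c=h$, we obtain
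\begin{equation}
\lambda_*(x)>\ln(1+x),\qquad
\lambda_*(x)\ge\tfrac12\ln x+\kappa(\theta_a)-1\ge\tfrac12\ln x-\ln\sin^2\theta_a .
\label{star}
\end{equation}
The last step uses $\omega\ge\ln\xi$. By the first inequality, $\lambda_*$ is an
isolated eigenvalue. Its normalized eigenvector $\psi$ can be taken nonnegative.

For fixed $x$ there are positive constants $D_1,D_2$ such that, for small $y$,
\begin{equation}
\frac{D_1}{\ln(1/y)}\le\lambda(x,y)-\lambda_*(x)\le\frac{D_2}{\ln(1/y)} .
\label{log}
\end{equation}
For the upper bound, let $D$ be the norm of the coupling to the omitted
component. Then $\lambda$ is at most the largest eigenvalue of the $2\times2$
matrix with diagonal entries $\lambda_*$ and $\ln y$ and off-diagonal entry $D$.
For the lower bound, add the component $f_a=\delta h$ to $\psi$. The Rayleigh
quotient is
\begin{equation*}
\frac{\lambda_*+2\delta\Gamma+\delta^2(\ln y-1)}{1+\delta^2},
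\qquad
\Gamma=\langle h,K_{\theta_c}\psi_b+K_{\theta_b}\psi_c\rangle>0 .
\end{equation*}
The choice $\delta=\Gamma/\ln(1/y)$ proves Eq.~\eqref{log}.

Suppose that a contour $B=\epsilon_3$ obeyed Eq.~\eqref{super} with some
$R,t>0$. Then $x=R-O(y^t)$ as $y\to0$. By Eq.~\eqref{stm}, $\lambda$ is
Lipschitz in $\ln x$, so $\lambda(R,y)=\ln\epsilon_3+O(y^t)$. This contradicts
Eq.~\eqref{log}. {\it No ground-state contour is a supercircle, for any masses
and any exponent.} The effect of a weakly bound pair vanishes as an inverse
logarithm, which is slower than every power.

The true intercept of the contour with the axis $y=0$ is the solution of
$\lambda_*(R)=\ln\epsilon_3$. Equation~\eqref{star} gives
\begin{equation}
R<\epsilon_3-1,\qquad R\le\epsilon_3^2\sin^4\theta_a .
\end{equation}
At fixed $\epsilon_3$ the radius therefore tends to zero as particle $a$ becomes
light. For example, take $^6$Li for $a$, two $^{133}$Cs atoms for $b$ and $c$,
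and $\epsilon_3=20$. Then $R<2.9$, whereas the linear fit gives $12.3$. That fit
cannot be carried over from the mass sets of Ref.~\cite{bellotti} to general
masses.

\section{Conclusions and perspectives.}
At a given geometric mean of the two-body energies, identical bosons form the
most weakly bound universal cluster in two dimensions. This holds for every
particle number, so each boson energy becomes a sharp bound for all mixtures.
For three particles the comparison also covers the excited state and the number
of bound states. The ground-state energy is a convex function in logarithmic
energies and mass angles, and it is given within a fixed factor by the largest
root of an explicit cubic equation.

The constants in Eq.~\eqref{formula} are not optimal. For the masses and
energies where it was fitted, the supercircle remains the more precise estimate.
The advantage of Eq.~\eqref{formula} is that its error is bounded everywhere.
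We have proved uniqueness of the minimizer in Eq.~\eqref{main} only for $N=3$,
and our results on contours concern the ground state. Uniqueness for larger $N$,
and a comparison of excited levels of four or more particles, remain open.

\end{document}
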